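# A short proof that the stochastic gradient process converges to the minimiser

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latz modelled stochastic gradient descent by a gradient flow whose potential is switched at random times. His main theorem says that, for strongly convex potentials and a switching rate increasing to infinity, the process converges in a Wasserstein distance to the minimiser of the mean potential. We prove the full theorem from one differential inequality and one observation: the index in use is independent of the position at which it was drawn. The proof uses no ergodic theorem, averaging theorem, generator or forward equation. As complements, we obtain the exact order of the error for regular schedules, and a necessary and sufficient condition on the switching rate for convergence.

## 1. The theorem and previous work

Let $I=\{1,\dots,N\}$. Let $\Phi_1,\dots,\Phi_N\in C^1(\mathbb R^K)$ satisfy, for some $\kappa>0$,

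$$\langle y-z,\nabla\Phi_i(y)-\nabla\Phi_i(z)\rangle\ge\kappa|y-z|^2\qquad(y,z\in\mathbb R^K,\ i\in I).\tag{1}$$

Let $\theta^*$ be the unique minimiser of $\bar\Phi=\frac1N\sum_i\Phi_i$. Let $j(t)$ be the Markov chain on $I$ that starts at $j_0$ and jumps to each other state at rate $\mu(t)$. The *stochastic gradient process* is the continuous, piecewise $C^1$ solution of

$$\dot\xi(t)=-\nabla\Phi_{j(t)}(\xi(t)),\qquad \xi(0)=\xi_0.\tag{2}$$

Its learning rate is $\eta(t)=1/((N-1)\mu(t))$. For $q\in(0,1]$, let $d_q$ be the Wasserstein distance with cost $\min\{1,|y-z|^q\}$.

The main result of [1] is the following. We use the statement and numbering of the arXiv version.

**Theorem A** (Latz [1, Theorem 4]). *Let the $\Phi_i$ be $C^2$ and satisfy (1). Let $\mu$ be positive, non-decreasing and $C^1$, with $\mu(t)\to\infty$. Then there is a function $\alpha:[0,1)\to[0,\infty)$, continuous at $0$ with $\alpha(0)=0$, with the following property. For each $\varepsilon\in(0,1)$ there are a probability measure $\pi_\varepsilon$ on $\mathbb R^K\times I$ and constants $c,\kappa'>0$, $q\in(0,1]$ such that, for all $\xi_0$, $j_0$ and $t\ge0$,*

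$$d_q\big(\delta_{\theta^*},\operatorname{Law}\xi(t)\big)\le c\,e^{-\kappa't}\Big(1+\int|\xi_0-z|^q\,\pi_\varepsilon(dz\times I)\Big)+\alpha(\varepsilon).\tag{3}$$

*In particular, the law of $\xi(t)$ converges weakly to $\delta_{\theta^*}$.*

Latz also requires $\mu'/\mu$ to be locally bounded, which follows from the hypotheses above.

### Known proofs and related results

Latz makes the process time-homogeneous and introduces an auxiliary process with bounded jump rates. He proves that the auxiliary process is exponentially ergodic, using theorems of Cloez and Hairer [2] and of Benaïm, Le Borgne, Malrieu and Zitt [3]. He then compares it with $\xi$, and its invariant measure with $\delta_{\theta^*}$, using three theorems from Kushner's weak convergence theory [4].

Hanu, Latz and Schillings [5] extend the convergence statement to contracting vector fields, again through an auxiliary process and its invariant measure. Jin, Latz, Liu and Schönlieb [6] extend it to general ergodic index processes, under growth conditions on the switching speed.

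Two works are closer in spirit to ours.

- Burger and Rossi [7, §5] study the kinetic equation satisfied by the law of the process. For a strongly convex mean potential they estimate the mean-square distance to the minimiser. Their §5.3 treats a variable switching rate, under conditions on that rate and with additional terms caused by its time dependence.
- Domínguez Corella and Hernández [8] treat a fixed deterministic waiting time. On finite horizons they bound the mean-square distance to the full gradient flow by a product of the waiting time, the speed and the size of the noise.

For a constant switching rate, Monmarché and Strickler [9] expand the invariant measure in powers of the inverse rate.

### What is new

The contribution is the proof in Section 2. It works directly with solutions of (2) and relies on none of the results above. Unlike the proofs in [1, 5], it needs no auxiliary switching process, invariant measure or weak convergence theory. Unlike [7], it needs no evolution equation for the law, and a variable rate produces no additional terms. The schedule enters only through the mean age of the index in use.

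The proof also gives more than Theorem A.

- Inequality (3) holds for **every** $q\in(0,1]$ and **every** probability measure $\pi_\varepsilon$, with $\kappa'=q\kappa$ and $\alpha(\varepsilon)=\varepsilon$. In particular, it holds for the invariant measures that Latz uses.
- The potentials need only be $C^1$, and $\mu$ need not be continuous.
- The underlying estimate, Theorem 1, is explicit and allows non-Markovian switching times.

Section 3 is not needed for Theorem A. It gives upper and lower rates of the same order and characterises the schedules for which the process converges. To my knowledge, the lower bound for variable rates and the characterisation are new. I claim no priority for the existence of mean-square upper bounds; see [7].

The ingredients are classical. Tracking the squared distance and cancelling the noise by independence is the standard argument for discrete stochastic gradient descent [10, 11]. Freezing the state at the start of the current batch is standard for random batch methods [12]; compare [8]. Driving two solutions by the same indices is the synchronous coupling, as in [3]. Representing a Markov chain by a Poisson clock is known as uniformisation.

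## 2. The proof

### 2.1 Redrawing the index

Let a clock ring at the points $T_1<T_2<\cdots$ of a Poisson process on $(0,\infty)$ with intensity $N\mu(t)$. Let $J_1,J_2,\dots$ be independent, uniform on $I$, and independent of the clock. Put $T_0=0$ and $J_0=j_0$. Write $n(t)$ for the number of rings in $(0,t]$, which is almost surely finite, and set

$$j(t)=J_{n(t)},\qquad \tau(t)=T_{n(t)},\qquad h(t)=\mathbb E\,[t-\tau(t)].$$

At each ring the index is redrawn, possibly with the same value. This process is Markov and jumps to each other state at rate $N\mu(t)\cdot\frac1N=\mu(t)$, so it is the chain of Section 1. The number $h(t)$ is the mean age of the current draw.

Define

$$g_i=\nabla\Phi_i(\theta^*),\qquad G=\max_i|g_i|,\qquad M=\max_i\ \max_{|z-\theta^*|\le G/\kappa}|\nabla\Phi_i(z)|.$$

Since $\theta^*$ minimises $\bar\Phi$, we have $\sum_i g_i=0$.

Equation (2) is solved from one ring to the next. Local solutions exist by Peano's theorem. The deterministic inequalities in Steps 1 and 4 below exclude blow-up, and give uniqueness and continuous dependence on the initial point.

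### 2.2 The estimate

**Theorem 1.** *Assume (1). For all $\xi_0$, $j_0$ and $t\ge0$,*

$$\big(\mathbb E|\xi(t)-\theta^*|^2\big)^{1/2}\le e^{-\kappa t}|\xi_0-\theta^*|+r(t),\qquad r(t)^2:=2MG\int_0^te^{-2\kappa(t-s)}h(s)\,ds.\tag{4}$$

*The same holds for any clock, Poisson or not, that is independent of $(J_n)$ and rings finitely often in bounded intervals.*

**Proof.** Translate so that $\theta^*=0$. Let $x$ solve (2) with the same indices as $\xi$, but with $x(0)=0$.

*Step 1: the differential inequality.* By (1), between rings,

$$\frac{d}{dt}|x|^2=-2\langle x,\nabla\Phi_j(x)\rangle\le-2\kappa|x|^2-2\langle x,g_j\rangle.\tag{5}$$

The right side is negative when $|x|>G/\kappa$. Hence $|x|\le G/\kappa$ at all times, and so $|\dot x|\le M$.

*Step 2: the current index is independent of the position at which it was drawn.* For $n\ge1$, the vector $\mathbf 1_{\{n(t)=n\}}x(T_n)$ is a function of the clock and of $J_0,\dots,J_{n-1}$. It is therefore independent of $g_{J_n}$, which has mean zero. For $n=0$ this vector vanishes. Since $x$ is bounded, we may sum over $n$ to get

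$$\mathbb E\langle x(\tau(t)),g_{j(t)}\rangle=0.$$

Using $|\dot x|\le M$, we conclude that

$$v(t):=-\mathbb E\langle x(t),g_{j(t)}\rangle=\mathbb E\langle x(\tau(t))-x(t),\,g_{j(t)}\rangle\le MG\,h(t).\tag{6}$$

*Step 3: integration.* Multiply (5) by $e^{2\kappa t}$, integrate and take expectations:

$$\mathbb E|x(t)|^2\le2\int_0^te^{-2\kappa(t-s)}v(s)\,ds\le r(t)^2.\tag{7}$$

*Step 4: the initial point.* By (1), $\frac{d}{dt}|\xi-x|^2\le-2\kappa|\xi-x|^2$ between rings. Therefore

$$|\xi(t)-x(t)|\le e^{-\kappa t}|\xi_0|.\tag{8}$$

The triangle inequality in $L^2$ now gives (4). ∎

### 2.3 Proof of Theorem A

For $0\le a<t$, the age $t-\tau(t)$ exceeds $a$ exactly when there is no ring in $[t-a,t]$. Hence

$$h(t)=\int_0^t\exp\Big(-N\int_{t-a}^t\mu(u)\,du\Big)\,da.\tag{9}$$

The integrand is at most $e^{-N\mu(0)a}$, and for each $a>0$ it tends to $0$ as $t\to\infty$. So $h$ is bounded, and $h(t)\to0$ by dominated convergence. By dominated convergence again,

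$$r(t)^2=2MG\int_0^te^{-2\kappa a}h(t-a)\,da\longrightarrow0 .$$

Thus $\xi(t)\to\theta^*$ in mean square. Note that $r$ depends on neither $\xi_0$ nor $j_0$.

It remains to put (4) in the form (3). Fix any $q\in(0,1]$ and $\varepsilon\in(0,1)$, and choose $t_\varepsilon\ge0$ such that $r(t)^q\le\varepsilon$ for $t\ge t_\varepsilon$. A Dirac measure has only one coupling with a given law, so

$$d_q\big(\delta_{\theta^*},\operatorname{Law}\xi(t)\big)=\mathbb E\min\{1,|\xi(t)-\theta^*|^q\}.$$

For $t\ge t_\varepsilon$, this is at most $e^{-q\kappa t}|\xi_0-\theta^*|^q+\varepsilon$, by Jensen's inequality, (4) and $(a+b)^q\le a^q+b^q$. For $t<t_\varepsilon$, it is at most $1\le e^{q\kappa(t_\varepsilon-t)}$. In both cases,

$$d_q\big(\delta_{\theta^*},\operatorname{Law}\xi(t)\big)\le e^{q\kappa t_\varepsilon}\,e^{-q\kappa t}\big(1+|\xi_0-\theta^*|^q\big)+\varepsilon .$$

This is (3) with $\alpha(\varepsilon)=\varepsilon$, $\kappa'=q\kappa$, $c=e^{q\kappa t_\varepsilon}$ and $\pi_\varepsilon=\delta_{\theta^*}\otimes\operatorname{Unif}(I)$. ∎

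**Any other choice of $\pi_\varepsilon$ also works.** Choose $\rho$ so that the ball $\{|z-\theta^*|\le\rho\}$ has mass at least $1/2$ under $\pi_\varepsilon(\cdot\times I)$. For $z$ in this ball, $|\xi_0-\theta^*|^q\le\rho^q+|\xi_0-z|^q$. Averaging over the ball gives

$$|\xi_0-\theta^*|^q\le\rho^q+2\int|\xi_0-z|^q\,\pi_\varepsilon(dz\times I).$$

So it suffices to multiply $c$ by $2+\rho^q$.

## 3. Complements

In the proofs below we keep $\theta^*=0$ and the notation $x$, $v$ from Section 2. We write

$$\lambda=N\mu,\qquad \Lambda(t)=\int_0^t\lambda(u)\,du,\qquad p(u,t)=e^{\Lambda(u)-\Lambda(t)}.$$

Thus $p(u,t)$ is the probability that the Poisson clock does not ring in $(u,t]$, and (9) reads $h(t)=\int_0^tp(u,t)\,du$.

### 3.1 The exact order of the error

Latz notes in [1, §6] that his results give no convergence rate, although his experiments suggest that the rate can be exponential. Evaluating the expectation in (6) more precisely gives both upper and lower bounds. Put $\sigma^2=\frac1N\sum_i|g_i|^2$.

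**Proposition 2.** *Under the hypotheses of Theorem A, suppose that $\mu'(t)/\mu(t)\to b\in[0,2\kappa)$. Let $L\ge\kappa$ be a common Lipschitz constant of the $\nabla\Phi_i$ on $\{|z-\theta^*|\le G/\kappa\}$. Then*

$$\frac{2\sigma^2}{2L-b}\le\liminf_{t\to\infty}N\mu(t)\,\mathbb E|\xi(t)-\theta^*|^2\le\limsup_{t\to\infty}N\mu(t)\,\mathbb E|\xi(t)-\theta^*|^2\le\frac{2\sigma^2}{2\kappa-b}.$$

**Proof.** The index is constant on $[\tau(t),t]$, so the equality in (6) gives

$$v(t)=\mathbb E\int_0^t\mathbf 1_{\{\tau(t)\le u\}}\langle\nabla\Phi_{j(u)}(x(u)),g_{j(u)}\rangle\,du.$$

The event $\{\tau(t)\le u\}$ says that there is no ring in $(u,t]$. It is independent of $(x(u),j(u))$. Hence

$$v(t)=e^{-\Lambda(t)}\int_0^te^{\Lambda(u)}w(u)\,du,\qquad w(u):=\mathbb E\langle\nabla\Phi_{j(u)}(x(u)),g_{j(u)}\rangle .$$

By (7), $\big|w(u)-\mathbb E|g_{j(u)}|^2\big|\le LG\,r(u)\to0$. The law of $j(u)$ tends to the uniform law, since $p(0,u)\to0$. Therefore $w(u)\to\sigma^2$.

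We use l'Hôpital's rule in its integral form: if $D\to\infty$, $D'>0$ eventually, and $f/D'\to\ell$, then $D(t)^{-1}\int_0^tf\to\ell$.

First take $D=e^\Lambda/\lambda$. Then $D'=e^\Lambda(1-\lambda'/\lambda^2)\sim e^\Lambda$, and the rule gives $\lambda(t)v(t)\to\sigma^2$.

Next, for $a\in\{\kappa,L\}$, take $D(t)=e^{2at}/\lambda(t)$. Then $D'/D\to2a-b>0$, so $D\to\infty$, and the rule gives

$$2\lambda(t)\int_0^te^{-2a(t-s)}v(s)\,ds\longrightarrow\frac{2\sigma^2}{2a-b}.\tag{10}$$

The Lipschitz bound gives the reverse of (5) with $L$ in place of $\kappa$. Integrating as in Step 3 yields

$$2\int_0^te^{-2L(t-s)}v(s)\,ds\le\mathbb E|x(t)|^2\le2\int_0^te^{-2\kappa(t-s)}v(s)\,ds .$$

Together with (10), this proves the claim for $x$. It transfers to $\xi$ by (8), because $\lambda(t)e^{-2\kappa t}\to0$. ∎

So if $\sigma>0$, the mean-square error has exactly the order of $\eta(t)$. This applies when $1/\eta$ is affine and increasing, and when $\eta$ is proportional to $e^{-bt}$ with $0<b<2\kappa$.

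In [1, Example 3] we have $N=3$, $\kappa=L=1$ and $\sigma^2=19/6$, so the two bounds coincide. The mean-square error is asymptotic to $\frac{19}{9}\eta(t)$ for $\eta(t)=1/(100t+1)$, and to $\frac{38}{9}\eta(t)$ for $\eta(t)=e^{-t}$. This agrees with the observation in [1, §5.2] that, at equal learning rates, the exponential schedule has the larger variance.

### 3.2 Which schedules converge

If $G=0$, then (4) gives exponential convergence for every schedule. The remaining case is as follows.

**Proposition 3.** *Assume (1) and $G>0$. Let $\mu$ be positive and locally integrable, but not necessarily monotone. For any $\xi_0$ and $j_0$, the following are equivalent as $t\to\infty$:*

- *(a) $\int_t^{t+\delta}\mu(u)\,du\to\infty$ for every $\delta>0$;*
- *(b) $\xi(t)\to\theta^*$ in mean square;*
- *(c) $\xi(t)\to\theta^*$ in probability.*

**Proof.** (a) ⇒ (b). Fix $\delta>0$. By (9),

$$h(t+\delta)\le p(t,t+\delta)\,h(t)+\delta .$$

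For large $t$ we have $p(t,t+\delta)\le1/2$. Also $h(t)\le t$, so $h$ is locally bounded. Iterating gives $\limsup h\le2\delta$. Since $\delta$ is arbitrary, $h\to0$. Hence $r\to0$, and (4) gives (b).

(b) ⇒ (c) is Chebyshev's inequality.

(c) ⇒ (a). Fix $\delta>0$ and an index $i$ with $g_i\ne0$. Let $z$ solve $\dot z=-\nabla\Phi_i(z)$ with $z(0)=0$. Then $z(\delta)\ne0$, because

$$\Phi_i(z(\delta))-\Phi_i(0)=-\int_0^\delta|\nabla\Phi_i(z(u))|^2\,du<0.$$

Let $A_t$ be the event that $j(t)=i$ and there is no ring in $(t,t+\delta]$. On $A_t$, the contraction in Step 4 gives $|\xi(t+\delta)-z(\delta)|\le|\xi(t)|$, so

$$|\xi(t)|+|\xi(t+\delta)|\ge|z(\delta)|>0 .$$

Thus (c) forces $\mathbb P(A_t)\to0$. On the other hand, for $t\ge1$,

$$\mathbb P(A_t)=\mathbb P(j(t)=i)\,p(t,t+\delta)\ge\frac{1-p(0,1)}{N}\,p(t,t+\delta).$$

Since $p(0,1)<1$, it follows that $p(t,t+\delta)\to0$, which is (a). ∎

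### 3.3 Two variants

**Deterministic waiting times.** Latz [1, Remark 6] proposes studying the non-Markovian process with deterministic waiting times. Take $T_n=\eta_1+\dots+\eta_n$, where $\eta_n>0$, $\eta_n\to0$ and $\sum_n\eta_n=\infty$. Then $h(t)\le\eta_{n(t)+1}\to0$, so Theorem 1 gives mean-square convergence to $\theta^*$.

**Non-convex summands.** Keep the other hypotheses of Theorem A, but replace (1) by two assumptions: $\bar\Phi$ is $\bar\kappa$-strongly convex for some $\bar\kappa>0$, and all paths from $\xi_0$ stay in a fixed ball. Both follow from Latz's weak Assumption 4(i), which he uses only for constant rates. Mean-square convergence still holds.

To see this, take $\theta^*=0$ and put

$$f_i(z)=\langle z,\nabla\Phi_i(z)-\nabla\bar\Phi(z)\rangle .$$

Then $\sum_if_i=0$ and

$$\frac{d}{dt}|\xi|^2\le-2\bar\kappa|\xi|^2-2f_j(\xi).$$

The argument of Step 2 gives $\mathbb Ef_{j(t)}(\xi(\tau(t)))=p(0,t)f_{j_0}(\xi_0)$. On the ball, the $f_i$ are Lipschitz and the speed is bounded. So, for some constant $C$,

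$$|\mathbb Ef_{j(t)}(\xi(t))|\le C\,h(t)+p(0,t)\,|f_{j_0}(\xi_0)|\longrightarrow0 .$$

Integrating as in Step 3 gives $\mathbb E|\xi(t)|^2\to0$.

## References

1. J. Latz, *Analysis of stochastic gradient descent in continuous time*, Statistics and Computing 31 (2021). arXiv:2004.07177.
2. B. Cloez and M. Hairer, *Exponential ergodicity for Markov processes with random switching*, Bernoulli 21 (2015).
3. M. Benaïm, S. Le Borgne, F. Malrieu and P.-A. Zitt, *Quantitative ergodicity for some switched dynamical systems*, Electronic Communications in Probability 17 (2012).
4. H. J. Kushner, *Approximation and Weak Convergence Methods for Random Processes, with Applications to Stochastic Systems Theory*, MIT Press, 1984.
5. M. Hanu, J. Latz and C. Schillings, *Subsampling in ensemble Kalman inversion*, arXiv:2302.11323 (2023).
6. K. Jin, J. Latz, C. Liu and C.-B. Schönlieb, *A continuous-time stochastic gradient descent method for continuous data*, Journal of Machine Learning Research 24(274) (2023), 1–48. arXiv:2112.03754.
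7. M. Burger and A. Rossi, *Analysis of kinetic models for label switching and stochastic gradient descent*, arXiv:2207.00389 (2022).
8. A. Domínguez Corella and M. Hernández, *Mini-batch descent in semiflows*, arXiv:2407.07556 (2024).
9. P. Monmarché and É. Strickler, *Asymptotic expansion of the invariant measure for Markov-modulated ODEs at high frequency*, arXiv:2309.16464 (2023).
10. H. Robbins and S. Monro, *A stochastic approximation method*, Annals of Mathematical Statistics 22 (1951).
11. A. Nemirovski, A. Juditsky, G. Lan and A. Shapiro, *Robust stochastic approximation approach to stochastic programming*, SIAM Journal on Optimization 19 (2009).
12. S. Jin, L. Li and J.-G. Liu, *Random Batch Methods (RBM) for interacting particle systems*, Journal of Computational Physics 400 (2020).
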